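\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{{\bf U}}
\newcommand{\F}{{\bf F}}
\newcommand{\B}{{\bm B}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bw}{{\bm w}}
\newcommand{\by}{{\bm y}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jB}{[\![B_n]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{\large\bf Minimum Entropy Principle and Invariant-Region-Preserving Schemes with Local Viscosity for Relativistic Magnetohydrodynamics with a General Causal Equation of State}
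\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Tadmor's minimum entropy principle for special relativistic magnetohydrodynamics with a general equation of state, both for entropy solutions and for high-order finite volume and discontinuous Galerkin schemes on general meshes. Earlier relativistic results concern unmagnetized fluids with an ideal or Synge-type equation of state. Our condition on the equation of state is sharp: the Lax--Friedrichs scheme whose viscosity is the speed of light obeys the principle if and only if the sound speed never exceeds the speed of light. We then replace the speed of light by an explicit local viscosity, which is new even for the unmagnetized ideal gas. As the jump between two states vanishes, the viscosity needed in the worst case tends exactly to the spectral radius. For finite jumps the spectral radius can be insufficient, as an example shows. The proofs rest on one Lorentz-covariant inequality for a relative energy current and use no solution of the Riemann problem.
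\end{abstract}

\section{Introduction}

Relativistic flows in jets, pulsar winds and compact-object mergers are often strongly magnetized, and their thermodynamics is seldom that of an ideal gas. In flat spacetime they are modeled by the equations of relativistic magnetohydrodynamics (RMHD),
\begin{equation}\label{eq:RMHD}
\partial_t\U+\sum_{i=1}^d\partial_{x_i}\F_i(\U)={\bf 0},\qquad \nabla\cdot\B=0,\qquad d\le 3 .
\end{equation}
We set the speed of light to one and write $\ip{x}{y}=-x^0y^0+\bm x\cdot\bm y$. Let $\rho,p,h,s$ be the rest-mass density, pressure, specific enthalpy and specific entropy. Let $\bv,\B\in\mathbb R^3$ be the velocity and magnetic field, and put $W=(1-|\bv|^2)^{-1/2}$. Define
\begin{gather*}
u=W(1,\bv),\qquad b=\big(W\bv\cdot\B,\ \B/W+W(\bv\cdot\B)\bv\big),\qquad b^2=\ip bb,\\
T^{\mu\nu}=(\rho h+b^2)u^\mu u^\nu+(p+\tfrac12b^2)\eta^{\mu\nu}-b^\mu b^\nu,\qquad G^{\mu\nu}=u^\mu b^\nu-b^\mu u^\nu ,
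\end{gather*}
where $\eta={\rm diag}(-1,1,1,1)$. Then $\ip ub=0$, and
\[
\U=(D,\bm m,\B,E)=(\rho u^0,T^{0j},G^{0j},T^{00}),\qquad \F_i=(\rho u^i,T^{ij},G^{ij},T^{i0}).
\]
In particular,
\begin{equation}\label{eq:mE}
\bm m=(\rho hW^2+|\B|^2)\bv-(\bv\cdot\B)\B,\qquad E=\rho hW^2-p+\tfrac12\big(|\B|^2+|\bv\times\B|^2\big).
\end{equation}
Relativistic hydrodynamics (RHD) is the case $\B={\bf 0}$.

The equation of state (EOS) gives the comoving energy density $\varepsilon(\rho,s)$, rest mass included, for $\rho>0$ and $s$ in an interval $(s_-,\infty)$, where $s_-\ge-\infty$. Then $h=\varepsilon_\rho$, $p=\rho h-\varepsilon$, and the sound speed is given by $c_s^2=\rho\varepsilon_{\rho\rho}/h$. Throughout we assume
\begin{equation}\label{eq:H}
\varepsilon\in C^2,\quad h\ge1,\quad \varepsilon_{\rho\rho}>0,\quad \varepsilon_s>0,\quad \varepsilon(0^+,s)=0,\quad \lim_{\rho\to\infty}p=\infty,\quad \lim_{s\to\infty}\varepsilon=\infty .
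\end{equation}
The EOS is \emph{causal} if $c_s\le1$ everywhere. The ideal EOS $\varepsilon=\rho+{\rm e}^s\rho^\Gamma/(\Gamma-1)$ with $1<\Gamma\le2$ satisfies \eqref{eq:H} and is causal. It remains so after adding cold terms $K_l\rho^{\Gamma_l}$ with $K_l>0$ and $1<\Gamma_l\le2$. A Synge-type EOS $h=1+\vartheta+e(\vartheta)$, $\vartheta=p/\rho$, satisfies \eqref{eq:H} if $e(0)=0$ and $e'$ lies between two positive constants; this covers all the examples listed in \cite{CWX}.

Let $\mathcal G$ be the set of vectors $\U$ generated by primitive variables with $\rho>0$, $s>s_-$ and $|\bv|<1$. For $\sigma>s_-$, let
\[
\Omega_\sigma=\{\U:\ \U\text{ is generated by primitive variables with }\rho>0,\ |\bv|<1,\ s\ge\sigma\}.
\]
Such states have $p>0$. The minimum entropy principle, found by Tadmor \cite{Tadmor} for gas dynamics, says that each $\Omega_\sigma$ is invariant. A scheme with the same property is called invariant-region-preserving (IRP). Zhang and Shu \cite{ZS12} constructed high-order IRP schemes for gas dynamics.

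Wu \cite{Wu} proved the principle for RHD with the ideal EOS and constructed high-order IRP schemes, using a Lax--Friedrichs (LF) flux whose viscosity $\alpha$ is the speed of light. Cui, Wu and Xu \cite{CWX} treated Synge-type equations of state and local entropy bounds. Xu and Wu \cite{XW} obtained fully discrete entropy inequalities for that class. They take $\alpha=1$, assume that the Riemann problem has an admissible entropy solution, and note that a less dissipative flux would require its own two-point inequality. For RMHD, Wu and Tang \cite{WT17,WT18} and Wu and Shu \cite{WS21} proved that suitable schemes preserve $\rho>0$, $p>0$ and $|\bv|<1$, again with $\alpha=1$ and without an entropy bound. For nonrelativistic MHD, see the entropy-satisfying wave speeds in \cite{BKW} and the fully discrete entropy theory in \cite{CWY}. We know of no earlier proof that an RMHD scheme preserves $\Omega_\sigma$.

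This paper has two aims. The first is to remove the restrictions on the magnetic field and the EOS. For every causal EOS satisfying \eqref{eq:H}, we show that $\Omega_\sigma$ is convex and is preserved by entropy solutions and by high-order schemes (Theorems \ref{thm:pde}, \ref{thm:gql} and \ref{thm:high}). Causality is also necessary (Theorem \ref{thm:iff}). The second aim is to lower the viscosity from the speed of light to the local signal speed. Theorem \ref{thm:local} gives an explicit viscosity that is valid for all pairs of states. Theorem \ref{thm:sharp} shows that the spectral radius is the exact threshold for small jumps but can fail for finite ones. We also obtain the two-point entropy inequality of \cite{XW} without the hypothesis on the Riemann problem (Theorem \ref{thm:split}).

Several ideas come from earlier work. Describing $\Omega_\sigma$ by linear constraints with free parameters is the method of \cite{WT17,Wu,WS23}. Our current $J$ is a relative entropy pair in the sense of Dafermos \cite{Daf}, with energy in the role of entropy. At quadratic order, the link between such currents, convexity and causality appears in \cite{RS,GAH}. Wave speeds that grow with the size of the jump are familiar in the nonrelativistic setting \cite{BKW,GP}. The discrete Godunov--Powell term is that of \cite{WS21}, and the cell-average decomposition and limiter are those of \cite{ZS10,ZS12}. The new ingredients are the inequality for finite differences in Lemma \ref{lem:key} and the localization argument in Theorem \ref{thm:local}.

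Section \ref{sec:pde} treats the differential equations, and Section \ref{sec:aux} develops the tools for the discrete analysis. Sections \ref{sec:1d} and \ref{sec:md} treat one- and multidimensional schemes, and Section \ref{sec:con} concludes. The EOS is assumed causal everywhere except in Theorem \ref{thm:iff}.

\section{Minimum entropy principle at the PDE level}\label{sec:pde}

\subsection{A relative energy current}

By \eqref{eq:H}, $p(\cdot,s)$ is an increasing bijection of $(0,\infty)$. The enthalpy as a function of $(p,s)$ is
\begin{equation}\label{eq:hh}
\hh(p,s)=\min_{\rho'>0}\frac{\varepsilon(\rho',s)+p}{\rho'},
\end{equation}
and the minimum is attained where $p(\rho',s)=p$. Since $\hh_p=1/\rho$ and $\hh_s=\varepsilon_s/\rho>0$, the function $\hh$ is $C^2$. For a fixed state and $r>0$, define $\kappa(r)>0$ by
\begin{equation}\label{eq:kappa}
\varepsilon(r\rho,s)=\varepsilon(\rho,s)+\rho h\big[(r-1)+\tfrac12\kappa(r)(r-1)^2\big],\qquad \kappa(1)=c_s^2 .
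\end{equation}
Causality means that $h/\rho$ is nonincreasing in $\rho$ at fixed $s$. Integrating $\varepsilon_\rho=h$ then gives $\varepsilon(r\rho,s)-\varepsilon(\rho,s)\le\frac12\rho h(r^2-1)$, that is,
\begin{equation}\label{eq:kappa1}
\kappa(r)\le1\qquad\text{for all }r>0 .
\end{equation}

A \emph{test triple} is $Z=(p_*,u_*,b_*)$, where $p_*>0$, $u_*=W_*(1,\bv_*)$ is a four-velocity, and $\ip{u_*}{b_*}=0$. Put $P=p_*+\frac12b_*^2$ and
\begin{equation}\label{eq:Jdef}
J_\sigma^\mu(\U;Z)=-T^{\mu\nu}u_{*\nu}-\hh(p_*,\sigma)\rho u^\mu-G^{\mu\nu}b_{*\nu}+Pu_*^\mu .
\end{equation}
With ${\bf V}_*=(-\hh(p_*,\sigma),-\bm u_*,-\bm b_*,W_*)$, the components are
\begin{equation}\label{eq:Jlab}
J^0_\sigma={\bf V}_*\cdot\U+PW_*,\qquad J^i_\sigma={\bf V}_*\cdot\F_i+Pu_*^i-B_ib_*^0 .
\end{equation}
Thus $J^0_\sigma$ is affine in $\U$. We write $J$ for $J_\sigma$ when $\sigma$ is the state's own entropy $s$, so that
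\begin{equation}\label{eq:Jsigma}
J_\sigma=J+\big(\hh(p_*,s)-\hh(p_*,\sigma)\big)\rho u .
\end{equation}
Let $\gamma=-\ip u{u_*}=\cosh\theta$, where $\theta=\dist(u,u_*)$ is the hyperbolic distance between the four-velocities. Let $\Pi=\ip b{u_*}+\ip u{b_*}$. Expanding \eqref{eq:Jdef} gives
\begin{equation}\label{eq:Jexp}
J=\big[\rho h\gamma-\rho\hh(p_*,s)+b^2\gamma-\ip b{b_*}\big]u+\big[p_*-p+\tfrac12(b_*^2-b^2)\big]u_*+\Pi\, b .
\end{equation}
Both $J$ and $\Pi$ vanish at the state's own triple $Z(\U)=(p,u,b)$.

Let $\xi$ be a linear form on spacetime. In the rest frame of the state we write
\[
u=(1,{\bf 0}),\qquad b=(0,\bb),\qquad u_*=(\gamma,\bw),\qquad \xi(x)=\omega x^0-\bk\cdot\bm x .
\]
Then $|\bw|=\sinh\theta$, $\omega=\xi(u)$, and $\omega_*:=\xi(u_*)=\omega\gamma-\bk\cdot\bw$.

\begin{lemma}\label{lem:key}
Suppose $\omega,\omega_*>0$. Let $r=\omega/\omega_*$ and $\by=\bb\times\bw$. For every $t\in\mathbb R$,
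\begin{equation}\label{eq:key}
\begin{split}
2\omega_*\big(\xi(J)+t\Pi\big)\ \ge\ &\rho h\Big[\omega^2|\bw|^2-(\bk\cdot\bw)^2+\big(1-\kappa(r)\big)(\omega-\omega_*)^2\Big]\\
&+\omega^2|\by|^2-|\bk\times\by+t\bw|^2 .
\end{split}
\end{equation}
Equality holds for $p_*=p(r\rho,s)$ and $b_*=(g+\ip g{u_*}u_*)/\omega_*$, where $g=\omega b-(t+\xi(b))u$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{eq:id}
2\omega\omega_*\gamma-\omega^2-\omega_*^2=\omega^2(\gamma^2-1)-(\omega\gamma-\omega_*)^2=\omega^2|\bw|^2-(\bk\cdot\bw)^2 .
\end{equation}
Put $\zeta=t+\xi(b)=t-\bk\cdot\bb$. By \eqref{eq:Jexp}, $\xi(J)+t\Pi=I_1+I_2$, where
\begin{align*}
I_1&=\omega\rho h\gamma-\omega\rho\,\hh(p_*,s)+(p_*-p)\omega_*,\\
I_2&=(\omega\gamma-\tfrac12\omega_*)|\bb|^2+\zeta\,\bb\cdot\bw-\ip g{b_*}+\tfrac12\omega_*b_*^2 .
\end{align*}
By \eqref{eq:hh}, $r\rho\,\hh(p_*,s)\le\varepsilon(r\rho,s)+p_*$, with equality for the stated $p_*$. Together with \eqref{eq:kappa}, this gives
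\[
2\omega_*I_1\ge2\omega_*^2\big[\rho h\gamma r-p-\varepsilon(r\rho,s)\big]=\rho h\big[2\omega\omega_*(\gamma-1)-\kappa(r)(\omega-\omega_*)^2\big].
\]
By \eqref{eq:id}, this is the first term on the right of \eqref{eq:key}.

The Minkowski product is positive definite on $u_*^\perp$. Hence the stated $b_*$ minimizes $I_2$, and the last two terms of $I_2$ then equal $-(\ip gg+\ip g{u_*}^2)/(2\omega_*)$. Here $\ip gg=\omega^2|\bb|^2-\zeta^2$ and $\ip g{u_*}=\omega\,\bb\cdot\bw+\zeta\gamma$. Using \eqref{eq:id} again,
\begin{align*}
2\omega_*I_2&\ge\big(\omega^2|\bw|^2-(\bk\cdot\bw)^2\big)|\bb|^2-\omega^2(\bb\cdot\bw)^2-2\zeta(\bb\cdot\bw)(\bk\cdot\bw)-\zeta^2|\bw|^2\\
&=\omega^2|\by|^2-|(\bk\cdot\bw)\bb+\zeta\bw|^2 .
\end{align*}
Finally, $(\bk\cdot\bw)\bb+\zeta\bw=\bk\times\by+t\bw$.
\end{proof}

For a unit vector $\bn$, write $J^n=\sum_in_iJ^i$, $v_n=\bv\cdot\bn$, $B_n=\B\cdot\bn$ and $\F_n=\sum_in_i\F_i$.

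\begin{theorem}\label{thm:causal}
For every state, test triple, unit vector $\bn$ and real $t$,
\begin{equation}\label{eq:causal}
|J^n|\le J^0,\qquad J^0+t\Pi\ge(\rho h-t^2W^2)\frac{\sinh^2\theta}{2W_*} .
\end{equation}
Consequently, for every $\sigma\le s$,
\begin{equation}\label{eq:causal2}
|J_\sigma^n|\le J_\sigma^0,\qquad \frac{|\Pi|}{W}\le\frac{J^0_\sigma}{\sqrt{\rho h}} .
\end{equation}
\end{theorem}

\begin{proof}
For $\xi(x)=x^0\pm\bn\cdot\bm x$ we have $\omega=|\bk|>0$ and $\omega_*>0$. By \eqref{eq:kappa1}, the right side of \eqref{eq:key} with $t=0$ is nonnegative. This is the first inequality.

For $\xi(x)=x^0$ we have $\omega=W$, $\omega_*=W_*$ and $|\bk|^2=W^2-1$. Hence $\omega^2|\bw|^2-(\bk\cdot\bw)^2\ge|\bw|^2$. By the Cauchy--Schwarz inequality, $|\bk\times\by+t\bw|^2\le W^2(|\by|^2+t^2|\bw|^2)$. This gives the second inequality.

For \eqref{eq:causal2}, take $t=\pm\sqrt{\rho h}/W$, and note that the last term in \eqref{eq:Jsigma} is a nonnegative multiple of $u$.
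\end{proof}

\begin{remark}
For the ideal EOS and $b=b_*=0$, the first inequality in \eqref{eq:causal2}, divided by $W_*$, is the constructive inequality on which \cite{Wu} is built. The second has the same constant as the source-term estimate of \cite{WS21}, where no entropy constraint is imposed.
\end{remark}

Theorem \ref{thm:causal} shows that $\U\in\mathcal G$ determines its primitive variables (compare \cite{KKC}). Indeed, suppose that two sets of primitive variables, with entropies $s\ge s'$, generate $\U$. Let $Z'$ be the triple of the second set. Then $J^0_{s'}(\U;Z')=0$. Evaluate this quantity with the first set. By \eqref{eq:Jsigma} and \eqref{eq:causal}, $s=s'$ and $\theta=0$, so the two sets coincide. By invariance of domain, $\mathcal G$ is open and the primitive variables are continuous on it.

\subsection{Convex entropy functions}

Smooth solutions of \eqref{eq:RMHD} satisfy $\partial_t(D\mathcal H(s))+\nabla\cdot(D\mathcal H(s)\bv)=0$ for every smooth $\mathcal H$. Consider $C^2$ functions with
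\begin{equation}\label{eq:Hcond}
\mathcal H'>0,\qquad \hh_{ss}\mathcal H'-\hh_s\mathcal H''\ge0 .
\end{equation}
The second condition reads $\mathcal H'\ge\Gamma\mathcal H''$ for the ideal EOS and $\mathcal H'\ge(1+e')\mathcal H''$ for a Synge-type EOS. These are the non-strict forms of the conditions in \cite{Wu,CWX}.

\begin{proposition}\label{prop:H}
Let $\mathcal K\subset\mathcal G$ be convex, and let \eqref{eq:Hcond} hold on a rectangle containing all values of $(p,s)$ on $\mathcal K$. Then $-D\mathcal H(s)$ is convex on $\mathcal K$.
\end{proposition}

\begin{proof}
Fix $\U_0\in\mathcal K$. By \eqref{eq:Hcond}, $\hh_s/\mathcal H'$ is nondecreasing in $s$. With $\tau=\hh_s(p_0,s_0)/\mathcal H'(s_0)>0$, it follows that
\begin{equation}\label{eq:tangent}
\hh(p_0,s)-\hh(p_0,s_0)\ge\tau\big(\mathcal H(s)-\mathcal H(s_0)\big).
\end{equation}
By \eqref{eq:Jsigma} and $J^0\ge0$, we obtain $-D\mathcal H(s)\ge-D\mathcal H(s_0)-\tau^{-1}J^0_{s_0}(\U;Z(\U_0))$ on $\mathcal K$. The right side is affine in $\U$, and equality holds at $\U_0$.
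\end{proof}

\subsection{Minimum principle of the specific entropy}

Consider a weak solution of \eqref{eq:RMHD} with values in a compact convex set $\mathcal K\subset\mathcal G$. We call it an \emph{entropy solution} if
\[
\partial_t(D\mathcal H(s))+\nabla\cdot(D\mathcal H(s)\bv)\ge0
\]
holds weakly, initial data included, for every $C^2$ function $\mathcal H$ such that $-D\mathcal H(s)$ is convex on $\mathcal K$. The following proof adapts that of \cite{Tadmor}.

\begin{theorem}\label{thm:pde}
For every entropy solution, every $\bm x_0$ and $R>0$, and almost every $t>0$,
\[
\essinf_{|\bm x-\bm x_0|\le R}s(\bm x,t)\ \ge\ \sigma:=\essinf_{|\bm x-\bm x_0|\le R+t}s(\bm x,0).
\]
\end{theorem}

\begin{proof}
The values of $(p,s)$ on $\mathcal K$ lie in a compact rectangle. For large $N$, the function $\mathcal H_0=-{\rm e}^{-Ns}$ satisfies \eqref{eq:Hcond} there. For any constant $\sigma'>s_-$, the function $Y=D(\mathcal H_0(s)-\mathcal H_0(\sigma'))$ is therefore concave on $\mathcal K$.

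Let $\chi(z)=\min\{z,0\}^3$. The function $(D,Y)\mapsto-D\chi(Y/D)$ is convex, and it is nonincreasing in $Y$. Hence $\mathcal E=-D\chi(\mathcal H_0(s)-\mathcal H_0(\sigma'))$ is convex on $\mathcal K$. It is nonnegative, and its flux $\mathcal E\bv$ has norm at most $\mathcal E$. Integrating the entropy inequality over a truncated light cone gives, for almost every $t$,
\[
\int_{|\bm x-\bm x_0|\le R}\mathcal E(\bm x,t)\,{\rm d}\bm x\le\int_{|\bm x-\bm x_0|\le R+t}\mathcal E(\bm x,0)\,{\rm d}\bm x .
\]
The right side vanishes if $\sigma'\le\sigma$, and $\mathcal E>0$ wherever $s<\sigma'$. Let $\sigma'$ run through the rationals.
\end{proof}

\section{Auxiliary theories for numerical analysis}\label{sec:aux}

\subsection{A linear form of the invariant region and its convexity}

For $D>0$ and $|\bv_*|\le1$, set
\[
L_\sigma(\bv_*)=\bv_*\cdot\bm m+\varepsilon\big(D\sqrt{1-|\bv_*|^2},\sigma\big)+\tfrac12\big(|\B|^2-|\bv_*\times\B|^2\big).
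\]

\begin{theorem}\label{thm:gql}
We have
\[
\Omega_\sigma=\{\U:\ D>0,\ J^0_\sigma(\U;Z)\ge0\ \ \forall Z\}=\Big\{\U:\ D>0,\ E\ge\max_{|\bv_*|\le1}L_\sigma(\bv_*)\Big\}.
\]
In particular, $\Omega_\sigma$ and $\mathcal G=\bigcup_\sigma\Omega_\sigma$ are convex, and $\Omega_\sigma$ is closed in $\{D>0\}$.
\end{theorem}

\begin{proof}
The first set lies in the second by \eqref{eq:causal2}. For fixed $|\bv_*|<1$, \eqref{eq:hh} and $b_*^2=|\bm b_*|^2-(\bv_*\cdot\bm b_*)^2$ give
\begin{gather*}
\min_{p_*}\Big(p_*-\frac{D}{W_*}\hh(p_*,\sigma)\Big)=-\varepsilon\Big(\frac D{W_*},\sigma\Big),\\
\min_{b_*}\Big(\frac{b_*^2}2-\frac{\bm b_*\cdot\B}{W_*}\Big)=-\frac{|\B|^2-|\bv_*\times\B|^2}{2}.
\end{gather*}
So $\min_{p_*,b_*}J^0_\sigma/W_*=E-L_\sigma(\bv_*)$, and the second and third sets agree.

Let $\U$ belong to the third set. The function $s\mapsto\max L_s$ is continuous and tends to infinity, because $\max L_s\ge\varepsilon(D,s)$. Hence $E=\max L_s$ for some $s\ge\sigma$. Since $\varepsilon(\rho,s)\ge\rho$, for $|\bv_*|=1$ and $0<z<1$ we have
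\[
L_s(z\bv_*)-L_s(\bv_*)\ge D\sqrt{1-z^2}-C(1-z)
\]
with $C$ independent of $z$. The right side is positive for $z$ near one, so the maximum is attained at some $|\bv|<1$. Put $\rho=D/W$. The equation $\nabla L_s(\bv)={\bf 0}$ is the first relation in \eqref{eq:mE}. Inserting it into $E=L_s(\bv)$ gives the second. Thus $\U\in\Omega_\sigma$.
\end{proof}

\subsection{Lax--Friedrichs splitting}

Fix $\U_L,\U_R\in\mathcal G$ and a unit vector $\bn$. Put $\jB=B_{n,R}-B_{n,L}$. For $\alpha>0$, let
\[
\xi_L(x)=\alpha x^0+\bn\cdot\bm x,\qquad \xi_R(x)=\alpha x^0-\bn\cdot\bm x,\qquad M_j=\xi_j(\rho_ju_j)\quad(j=L,R),
\]
and define the intermediate state
\[
\U_\alpha=\frac{\U_L+\U_R}2-\frac{\F_n(\U_R)-\F_n(\U_L)}{2\alpha}.
\]

\begin{definition}
The viscosity $\alpha$ is \emph{admissible} for $(\U_L,\U_R;\bn)$ if $\alpha>\max_j|v_{n,j}|$ and
\[
f(Z):=\xi_L\big(J(\U_L;Z)\big)+\xi_R\big(J(\U_R;Z)\big)\ge0\qquad\text{for all }Z .
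\]
\end{definition}

This notion is unchanged when $(\U_L,\U_R;\bn)$ is replaced by $(\U_R,\U_L;-\bn)$. Since $J^0\ge0$, any number larger than an admissible one is admissible. If $\alpha$ is admissible, then $M_L,M_R>0$, and \eqref{eq:Jsigma} gives
\begin{equation}\label{eq:adm}
J^n_\sigma(\U_R;Z)-J^n_\sigma(\U_L;Z)\le\alpha\big(J^0_\sigma(\U_L;Z)+J^0_\sigma(\U_R;Z)\big),\qquad \sigma\le\min\{s_L,s_R\}.
\end{equation}

\begin{theorem}\label{thm:split}
Every $\alpha\ge1$ is admissible. If $\alpha$ is admissible and $\jB=0$, then $\U_\alpha\in\Omega_{\min\{s_L,s_R\}}$. If also $\mathcal H$ satisfies \eqref{eq:Hcond} everywhere, then $\mathcal E=-D\mathcal H(s)$ obeys
\[
\mathcal E(\U_\alpha)\le\frac{\mathcal E_L+\mathcal E_R}2-\frac{v_{n,R}\mathcal E_R-v_{n,L}\mathcal E_L}{2\alpha}.
\]
\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:causal}. If $\jB=0$, then \eqref{eq:Jlab} and \eqref{eq:Jsigma} give, for every $\sigma$,
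\begin{equation}\label{eq:bar}
2\alpha J^0_\sigma(\U_\alpha;Z)=f(Z)+\sum_jM_j\big(\hh(p_*,s_j)-\hh(p_*,\sigma)\big),\qquad 2\alpha D_\alpha=M_L+M_R .
\end{equation}
Theorem \ref{thm:gql} yields the second claim. Now take $\sigma=s(\U_\alpha)$ and $Z=Z(\U_\alpha)$, so that $J^0_\sigma(\U_\alpha;Z)=0$. By \eqref{eq:tangent}, $\sum_jM_j(\mathcal H(s_j)-\mathcal H(\sigma))\le0$. This is the third claim.
\end{proof}

\subsection{Viscosities below the speed of light}

For a unit vector $\bk$ in the rest frame and $0<a\le1$, define $c_f(\bk,a)>0$ by
\begin{equation}\label{eq:cf}
c_f(\bk,a)^2=\max_{\bw\ne{\bf 0}}\frac{\rho h\,a^2(\bk\cdot\bw)^2+|\bk\times(\bb\times\bw)|^2}{\rho h|\bw|^2+|\bb\times\bw|^2}.
\end{equation}
The number $c_f(\bk,c_s)$ is the fast magnetosonic speed in the direction $\bk$ \cite{Anile}. Taking $\bw=\bk$ for the lower bound, and using $|\bb\times\bw|^2\le b^2|\bw|^2$ for the upper bound, we get
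\begin{equation}\label{eq:cfb}
a^2\le c_f(\bk,a)^2\le\frac{\rho h\,a^2+b^2}{\rho h+b^2}.
\end{equation}
For $\Theta\ge0$, define $a(\Theta)\in[c_s,1]$ by
\[
a(\Theta)^2=\max\{\kappa(r):\ |\log r|\le\Theta/c_s\}.
\]
For the ideal EOS, $\kappa$ is nonincreasing, so $a(\Theta)^2=\kappa({\rm e}^{-\Theta/c_s})\le2c_s^2/\Gamma$.

The front $\{\xi=0\}$ moves in the rest frame with speed $\omega/|\bk|$. We call $\xi$ \emph{$\Theta$-superfast} for the state if
\[
c_f\big(\bk/|\bk|,a(\Theta)\big)+\Theta\le\omega/|\bk|\le1 .
\]

\begin{lemma}\label{lem:cone}
If $\xi$ is $\Theta$-superfast for $\U$ and $\dist(u,u_*)\le\Theta$, then $\xi(J(\U;Z))\ge0$ for all $p_*$ and $b_*$.
\end{lemma}

\begin{proof}
Normalize $|\bk|=1$. Write $a=a(\Theta)$ and $c_f=c_f(\bk,a)$. By \eqref{eq:cfb}, $c_s+\Theta\le\omega\le1$. Therefore
\begin{gather*}
\frac{\omega_*}\omega\ge\cosh\theta\Big(1-\frac{\tanh\theta}\omega\Big)\ge\frac{c_s}{c_s+\Theta}\ge{\rm e}^{-\Theta/c_s},\\
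\frac{\omega_*}\omega\le\cosh\theta+\frac{\sinh\theta}\omega\le{\rm e}^{\theta/\omega}\le{\rm e}^{\Theta/c_s}.
\end{gather*}
So Lemma \ref{lem:key} applies, with $\kappa(r)\le a^2\le1$. Since $\gamma-1=|\bw|\tanh(\theta/2)\le|\bw|\Theta/2$,
\[
(\omega-\omega_*)^2=\big(\bk\cdot\bw-\omega(\gamma-1)\big)^2\ge(\bk\cdot\bw)^2-\omega\Theta|\bw|^2 .
\]
Inserting this in \eqref{eq:key} with $t=0$ and using \eqref{eq:cf}, we obtain
\begin{align*}
2\omega_*\xi(J)&\ge\omega^2\big(\rho h|\bw|^2+|\by|^2\big)-\rho h\,a^2(\bk\cdot\bw)^2-|\bk\times\by|^2-\omega\Theta\rho h|\bw|^2\\
&\ge(\omega^2-\omega\Theta-c_f^2)\big(\rho h|\bw|^2+|\by|^2\big).
\end{align*}
This is nonnegative because $\omega\ge c_f+\Theta$.
\end{proof}

The lemma controls only test velocities near that of the state. The next theorem shows that no others need to be checked. Choose any $\alpha_0>\max_j|v_{n,j}|$, for instance the larger of the two spectral radii. Put $M=\sum_jD_j(\alpha_0-|v_{n,j}|)$, and choose $q>0$ with
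\begin{equation}\label{eq:q}
q^2\ge\frac{4W_L^2}{M}\big(\alpha_0J^0+|J^n|\big),\qquad J=J\big(\U_R;Z(\U_L)\big).
\end{equation}
Then set
\[
z=q+2q^2,\qquad \Theta=\operatorname{arsinh}z+\dist(u_L,u_R),\qquad \alpha_B=|\jB|\sqrt{\alpha_0W_L(1+2z)/M}.
\]
For $0<c<1$, let
\[
\Lambda(\bv,c)=\frac{|v_n|(1-c^2)+c\sqrt{(1-|\bv|^2)\big(1-c^2|\bv|^2-(1-c^2)v_n^2\big)}}{1-c^2|\bv|^2},
\]
and let $\Lambda(\bv,c)=1$ for $c\ge1$.

\begin{theorem}\label{thm:local}
Suppose that $\alpha\ge\max\{\alpha_0,\alpha_B\}$ and that $\xi_j$ is $\Theta$-superfast for $\U_j$, $j=L,R$. Then $\alpha$ is admissible. In particular, the following viscosity is always admissible:
\begin{equation}\label{eq:astar}
\begin{gathered}
\alpha_\star=\min\Big\{1,\ \max\big\{\alpha_0,\alpha_B,\Lambda(\bv_L,\widehat c_L),\Lambda(\bv_R,\widehat c_R)\big\}\Big\},\\
\widehat c_j=\Theta+\sqrt{\frac{\rho_jh_j\,a_j(\Theta)^2+b_j^2}{\rho_jh_j+b_j^2}}.
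\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cone} and the triangle inequality,
\begin{equation}\label{eq:near}
f(Z)\ge0\qquad\text{whenever}\quad\sinh\dist(u_L,u_*)\le z .
\end{equation}
Suppose that $f(Z')<0$ for some triple $Z'$ with velocity $\bv'$. By \eqref{eq:near}, the open segment from $\bv_L$ to $\bv'$ contains a point $\bv_1$ with $\sinh\dist(u_L,u_1)=z$. We have
\begin{equation}\label{eq:W1}
W_1\le W_L\,{\rm e}^{\dist(u_L,u_1)}\le W_L(1+2z),\qquad M_L+M_R\ge M\alpha/\alpha_0 .
\end{equation}

\emph{Step (i): two auxiliary states with velocity $\bv_1$.}
Write $\rho(p,s)$ for the density as a function of pressure and entropy. It increases from $0$ to $\infty$ with $p$. So there is a $p_1>0$ for which the weights
\[
\vartheta_j=\frac{M_j}{\rho(p_1,s_j)W_1}
\]
satisfy $\vartheta_L+\vartheta_R=2\alpha$. The four-vector $Y^\nu=\sum_j\xi_{j\mu}G_j^{\mu\nu}$ has $Y^0=\jB$. Hence
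\[
Y=\frac{\jB}{W_1}u_1+(0,2\alpha\B_1)
\]
for some $\B_1\in\mathbb R^3$. Let $\U_j'$ be the state with primitive variables $(p_1,s_j,\bv_1,\B_1)$. The two states share the triple $Z_1=(p_1,u_1,b_1)$, and $\vartheta_jD_j'=M_j$.

\emph{Step (ii): a lower bound for $f$.}
By \eqref{eq:Jdef}, up to terms that are linear in $u_*$ and independent of $(p_*,b_*)$,
\begin{align*}
f(Z)&\equiv-\sum_jM_j\hh(p_*,s_j)-\ip Y{b_*}+2\alpha PW_*,\\
\sum_j\vartheta_jJ^0(\U_j';Z)&\equiv-\sum_jM_j\hh(p_*,s_j)-2\alpha\B_1\cdot\bm b_*+2\alpha PW_* .
\end{align*}
Put $t=-\jB/(2\alpha W_1)$ and $\Pi_1=\ip{b_1}{u_*}+\ip{u_1}{b_*}$. Subtracting, we find an affine function $\ell$ on $\mathbb R^3$ such that
\begin{equation}\label{eq:fdec}
f(Z)=W_*\ell(\bv_*)+\sum_j\vartheta_j\big(J^0(\U'_j;Z)+t\Pi_1\big)\qquad\text{for all }Z .
\end{equation}
By $h\ge1$, \eqref{eq:W1} and $\alpha\ge\alpha_B$,
\[
\sum_j\vartheta_j\big(\rho'_jh'_j-t^2W_1^2\big)\ge\frac{M_L+M_R}{W_1}-\frac{\jB^2}{2\alpha}\ge\frac{M\alpha}{2\alpha_0W_1}.
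\]
The second inequality in \eqref{eq:causal} now gives
\begin{equation}\label{eq:flow}
f(Z)\ge W_*\ell(\bv_*)+\frac{M\alpha}{4\alpha_0W_1W_*}\sinh^2\dist(u_1,u_*).
\end{equation}

\emph{Step (iii): the contradiction.}
The sum in \eqref{eq:fdec} vanishes at $Z_1$, so $W_1\ell(\bv_1)=f(Z_1)\ge0$ by \eqref{eq:near}. By \eqref{eq:flow}, $\ell(\bv')<0$. Since $\bv_1$ lies strictly between $\bv_L$ and $\bv'$, it follows that $\ell(\bv_L)>0$. Evaluate \eqref{eq:flow} at $Z(\U_L)$, where $J(\U_L;\cdot)$ vanishes. Using $\alpha\ge\alpha_0$ and \eqref{eq:q}, we get
\[
\frac{M\alpha z^2}{4\alpha_0W_1W_L}<f\big(Z(\U_L)\big)=\xi_R\Big(J\big(\U_R;Z(\U_L)\big)\Big)\le\frac{\alpha}{\alpha_0}\,\frac{Mq^2}{4W_L^2}.
\]
Hence $z^2<q^2W_1/W_L\le q^2(1+2z)$. But $z^2=qz+2q^2z\ge q^2(1+2z)$. This contradiction proves the first claim.

If $\alpha_\star=1$, the second claim follows from Theorem \ref{thm:split}. Suppose $\alpha_\star<1$. For $\xi(x)=\alpha x^0\pm\bn\cdot\bm x$ with $|v_n|<\alpha<1$, we have $\omega=W(\alpha\pm v_n)$ and $|\bk|^2=\omega^2+1-\alpha^2$. Thus $\omega/|\bk|\ge c$ holds for both signs if and only if
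\begin{equation}\label{eq:Lam}
\frac{W(\alpha-|v_n|)}{\sqrt{1-\alpha^2}}\ge\frac c{\sqrt{1-c^2}}.
\end{equation}
The left side increases with $\alpha$, and equality holds at $\alpha=\Lambda(\bv,c)$. By \eqref{eq:cfb}, the first claim applies to $\alpha_\star$.
\end{proof}

\begin{remark}
The current in \eqref{eq:q} vanishes to second order in the jump of $(p,u,b)$, because $J^0$ is $C^2$ in $Z$, is nonnegative, and bounds $|J^n|$. So one may take $\Theta$ and $\alpha_B$ to be of first order in that jump, locally uniformly in the states. If only the entropy jumps, one may take $q=\Theta=0$ in \eqref{eq:astar}, by continuity. For $\Theta=0$ and $\B={\bf 0}$, the number $\Lambda(\bv,\widehat c)$ is exactly the spectral radius.
\end{remark}

\subsection{Sharpness of the viscosity}

Let $\alpha_{\rm opt}(\U_L,\U_R)$ be the infimum of the admissible viscosities in the direction $\bn$. Let $\lambda_{\max}(\U)$ be the spectral radius in that direction, that is, the larger modulus of the two fast magnetosonic speeds in the laboratory frame.

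\begin{theorem}\label{thm:sharp}
{\rm(a)} For every $\U\in\mathcal G$,
\[
\limsup_{\U_L,\U_R\to\U}\alpha_{\rm opt}(\U_L,\U_R)=\lambda_{\max}(\U).
\]
For each $0<\alpha<\lambda_{\max}(\U)$ there are states $\U_L,\U_R\in\Omega_{s(\U)}$ arbitrarily close to $\U$, with $\jB=0$, such that $\U_\alpha\notin\Omega_{s(\U)}$.

{\rm(b)} For RHD with the ideal EOS and $\Gamma=2$, there are $\U_L,\U_R\in\Omega_0$ such that $\U_\alpha\notin\Omega_0$ for $\alpha=\max\{\lambda_{\max}(\U_L),\lambda_{\max}(\U_R)\}$.
\end{theorem}

\begin{proof}
We first note a consequence of convexity. Let $\U_L,\U_R\in\Omega_\sigma$. If $\U_\alpha\notin\Omega_\sigma$, then $\U_{\alpha'}\notin\Omega_\sigma$ for all $0<\alpha'<\alpha$, since $\U_\alpha$ lies between $\U_{\alpha'}$ and $\frac12(\U_L+\U_R)$.

(a) For the state $\U$ and the form $\xi_R$, let
\[
Q_\alpha(\bw)=\omega^2\big(\rho h|\bw|^2+|\by|^2\big)-\rho h\,c_s^2(\bk\cdot\bw)^2-|\bk\times\by|^2,\qquad \by=\bb\times\bw .
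\]
For fixed $\bw\ne{\bf 0}$ this is a quadratic in $\alpha$. Its leading coefficient is the same expression for the form $x^0$, and is positive. The quadratic is nonpositive at $\alpha=v_n$, where $\omega=0$, and nonnegative at $\alpha=1$. Hence there is a $\lambda_+\in(v_n,1]$ such that $Q_\alpha$ is positive definite for $\alpha>\lambda_+$ and takes a negative value for $v_n<\alpha<\lambda_+$. By \eqref{eq:cf}, $\lambda_+$ is the speed of the fast wave in the direction $\bn$. The form $\xi_L$ gives $\lambda_-$ in the same way, and $\lambda_{\max}=\max\{\lambda_+,\lambda_-\}$.

Let $\lambda_{\max}<\alpha<1$. Both forms then satisfy $\omega/|\bk|>c_f(\bk/|\bk|,c_s)$ at $\U$. Take $\alpha_0=\alpha$. As $\U_L,\U_R\to\U$, we can let $q\to0$, and then $\Theta\to0$, $\alpha_B\to0$ and $a_j(\Theta)\to c_s$. By Theorem \ref{thm:local}, $\alpha$ is admissible for all pairs close to $\U$. Since $\alpha_{\rm opt}\le1$ always, the upper bound follows.

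For the lower bound, assume by symmetry that $\lambda_{\max}=\lambda_+$. By the opening note, it suffices to treat $|v_n|<\alpha<\lambda_+$. Choose $\bw$ with $Q_\alpha(\bw)<0$. Let $u_*$ have spatial part $\delta\bw$ in the rest frame of $\U$. Let $p_*$ and $b_*$ give equality in Lemma \ref{lem:key} for $\xi_R$ and $t=0$. As $\delta\to0$, we have $Z\to Z(\U)$ and
\[
2\omega_*\,\xi_R\big(J(\U;Z)\big)=\delta^2Q_\alpha(\bw)+o(\delta^2)<0 .
\]
Take $\U_R=\U$, and let $\U_L$ have triple $Z$ and entropy $s(\U)$. Then $f(Z)<0$, so $\alpha$ is not admissible.

It remains to check $\jB=0$. We have $g^\nu=\xi_{R\mu}G_R^{\mu\nu}$ and $\xi_R(g)=0$, so $\xi_R(b_*)=\ip g{u_*}$. Therefore $\xi_{R\mu}G_L^{\mu\nu}=\omega_*b_*^\nu-\xi_R(b_*)u_*^\nu=g^\nu$. The component $\nu=0$ gives $\jB=0$. Now \eqref{eq:bar} and Theorem \ref{thm:gql} show that $\U_\alpha\notin\Omega_{s(\U)}$.

(b) Let $\varepsilon=\rho+{\rm e}^s\rho^2$ and $\bn=(1,0,0)$. Give both states $s=0$ and $\rho=2$, so that $p=4$, $h=5$ and $c_s^2=4/5$. Take
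\[
u_L=(10,1,7\sqrt2,0),\qquad u_R=(10,-1,7\sqrt2,0).
\]
Inequality \eqref{eq:Lam} with $c=c_s$ holds strictly at $\alpha=3/10$, so both spectral radii are less than $3/10$. The state $\U_{3/10}$ has
\[
D=\frac{80}3,\qquad \bm m=\Big(0,\frac{2800\sqrt2}3,0\Big),\qquad E=\frac{3988}3 .
\]
For $\bv_*=(0,2\sqrt2/3,0)$ we have $W_*=3$ and
\[
E-\bv_*\cdot\bm m=\frac{6876}{81}<\frac{7120}{81}=\varepsilon\Big(\frac D3,0\Big).
\]
By Theorem \ref{thm:gql}, $\U_{3/10}\notin\Omega_0$. The opening note completes the proof.
\end{proof}

\section{One-dimensional invariant-region-preserving schemes}\label{sec:1d}

In one dimension, the component of $\B$ along the $x_1$-axis is constant. The first-order LF scheme with constant viscosity $\alpha$ can be written as
\begin{equation}\label{eq:LF}
\U_j^{\rm new}=(1-\nu)\U_j+\nu\,\U_\alpha(\U_{j-1},\U_{j+1}),\qquad \nu=\alpha\Delta t/\Delta x ,
\end{equation}
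where $\U_\alpha(\U_L,\U_R)$ is the intermediate state in the direction $x_1$. Local viscosities and high-order schemes are covered by the case $d=1$ of Section \ref{sec:md}.

\begin{theorem}\label{thm:iff}
Assume only \eqref{eq:H}. Let $\alpha=1$ and fix $\nu\in(0,1]$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The EOS is causal.
\item[\rm(b)] The scheme \eqref{eq:LF} preserves every $\Omega_\sigma$ for RMHD.
\item[\rm(c)] The scheme \eqref{eq:LF} preserves every $\Omega_\sigma$ for data with $\B={\bf 0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{thm:gql} and \ref{thm:split} show that (a) implies (b), and (b) implies (c).

Suppose that $c_s(\rho,\sigma)>1$ for some $(\rho,\sigma)$. Give $\U_{j\mp1}$ the density $\rho$, entropy $\sigma$, velocity $(\pm\delta,0,0)$ and zero magnetic field. Their intermediate state has
\[
\bar D=\rho W(1+\delta),\qquad \bar{\bm m}={\bf 0},\qquad \bar E=\rho hW^2(1+\delta)-p .
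\]
By \eqref{eq:kappa},
\[
\bar E-\varepsilon(\bar D,\sigma)=\tfrac12\rho h(1-c_s^2)\delta^2+o(\delta^2)<0
\]
for small $\delta$. Let $\U_j$ be unmagnetized and at rest, with density $\bar D$ and entropy $\sigma$. Then $\U_j^{\rm new}$ has $D=\bar D$, $\bm m=\B={\bf 0}$ and $E<\varepsilon(\bar D,\sigma)$. By \eqref{eq:mE}, any primitive variables generating it have $\bv={\bf 0}$ and density $\bar D$, hence entropy less than $\sigma$. So (c) fails.
\end{proof}

For Riemann data and $\nu=1$, the scheme \eqref{eq:LF} produces the state $\U_\alpha$. Theorem \ref{thm:sharp}(b) therefore shows that the first-order result of \cite{Wu}, with its CFL condition, becomes false if the speed of light is simply replaced by the spectral radius.

\section{Multidimensional invariant-region-preserving schemes}\label{sec:md}

\subsection{High-order schemes}

Let $K$ be a polytopal cell, and let $\overline\U$ be the average over $K$ of a finite volume reconstruction or a discontinuous Galerkin polynomial. Index the face quadrature nodes by $i$. Let $A_i>0$ be the quadrature weight times the face measure, and let $\bn_i$ be the outward unit normal, so that $\sum_iA_i\bn_i={\bf 0}$. Denote the inner and outer traces by $\U_i^-$ and $\U_i^+$. As in \cite{ZS10,Wu}, assume a decomposition
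\begin{equation}\label{eq:dec}
\overline\U=\sum_i\varpi_i\U_i^-+\sum_l\widetilde\varpi_l\widetilde\U_l,\qquad \varpi_i>0,\quad\widetilde\varpi_l\ge0,\quad\sum_i\varpi_i+\sum_l\widetilde\varpi_l=1,
\end{equation}
where the $\widetilde\U_l$ are values at further nodes in $K$. The forward Euler update of the average is
\begin{equation}\label{eq:scheme}
\overline\U^{\rm new}=\overline\U-\frac{\Delta t}{|K|}\sum_iA_i\Big(\widehat\F_i+\tfrac12\jB_i\,{\bf S}(\U_i^-)\Big)-\Delta t\,\delta_K\,{\bf S}(\overline\U),
\end{equation}
where
\begin{gather*}
\widehat\F_i=\tfrac12\big(\F_{n_i}(\U_i^-)+\F_{n_i}(\U_i^+)\big)-\tfrac12\alpha_i(\U_i^+-\U_i^-),\qquad \jB_i=\bn_i\cdot(\B_i^+-\B_i^-),\\
{\bf S}(\U)=\big(0,\ \bm b/W,\ \bv,\ b^0/W\big),\qquad \delta_K=\frac1{|K|}\sum_iA_i\,\bn_i\cdot\B_i^- .
\end{gather*}
Here ${\bf S}$ is the Godunov--Powell vector of \cite{WS20}. If the magnetic field is divergence-free in $K$ and the face quadrature is exact for it, then $\delta_K=0$. For $\alpha_i=1$, \eqref{eq:scheme} is then the cell-average equation of the scheme in \cite{WS21}. The term with $\delta_K$ makes that condition unnecessary. The source terms vanish for RHD, and in one dimension when the normal field is constant; in those cases the scheme is conservative.

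\begin{theorem}\label{thm:high}
Suppose that all $\U_i^\pm$ and $\widetilde\U_l$ belong to $\Omega_\sigma$. Choose the viscosities in one of two ways:
\begin{enumerate}
\item[\rm(a)] $\alpha_i=1$ and $\widetilde\alpha_i=0$ for all $i$;
\item[\rm(b)] for all $i$, $\alpha_i$ is admissible for $(\U_i^-,\U_i^+;\bn_i)$, and $\widetilde\alpha_i$ is admissible for $(\overline\U,\U_i^-;\bn_i)$ or is zero with $\U_i^-=\overline\U$.
\end{enumerate}
Put
\[
d_i=\frac{|\jB_i|}{2\sqrt{(\rho h)(\U_i^-)}},\qquad \Xi=1-\frac{\Delta t}{|K|}\sum_iA_i\widetilde\alpha_i-\frac{\Delta t\,|\delta_K|}{\sqrt{(\rho h)(\overline\U)}}.
\]
Then $\overline\U^{\rm new}\in\Omega_\sigma$ under the CFL condition
\begin{equation}\label{eq:CFL}
\frac{\Delta t\,A_i}{|K|}\big(\alpha_i+\widetilde\alpha_i+d_i\big)\le\Xi\,\varpi_i\qquad\text{for all }i .
\end{equation}
\end{theorem}

\begin{proof}
By convexity, $\overline\U\in\Omega_\sigma$. Fix a test triple $Z$. Write $J_{i,\pm}=J_\sigma(\U_i^\pm;Z)$ and $\overline J=J_\sigma(\overline\U;Z)$, and let the superscript $n$ refer to $\bn_i$. The definitions give
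\[
{\bf V}_*\cdot{\bf S}(\U)=-\Pi/W-b_*^0 .
\]
Combining this with \eqref{eq:Jlab}, we obtain
\[
{\bf V}_*\cdot\Big(\widehat\F_i+\tfrac12\jB_i{\bf S}(\U_i^-)\Big)=R_i-P\,\bm u_*\cdot\bn_i+b_*^0\,\bn_i\cdot\B_i^-,
\]
where
\[
R_i=\tfrac12\big(\alpha_iJ^0_{i,-}+J^n_{i,-}\big)-\tfrac12\big(\alpha_iJ^0_{i,+}-J^n_{i,+}\big)-\tfrac12\jB_i\,\Pi_i^-/W_i^- .
\]
After summation with the weights $A_i$, the terms with $P$ vanish. The terms with $b_*^0$ cancel against the last term of \eqref{eq:scheme}. Hence
\begin{equation}\label{eq:upd}
J^0_\sigma(\overline\U^{\rm new};Z)=\overline J^0+\Delta t\,\delta_K\,\overline\Pi/\overline W-\frac{\Delta t}{|K|}\sum_iA_iR_i ,
\end{equation}
where $\overline\Pi$ and $\overline W$ are evaluated at $\overline\U$.

In case (a), \eqref{eq:causal2} gives $R_i\le(1+d_i)J^0_{i,-}$. In case (b), \eqref{eq:causal2} and two applications of \eqref{eq:adm} give
\[
R_i\le(\alpha_i+d_i)J^0_{i,-}+J^n_{i,-}\le(\alpha_i+\widetilde\alpha_i+d_i)J^0_{i,-}+\widetilde\alpha_i\overline J^0+\overline J^n .
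\]
The terms $A_i\overline J^n$ sum to zero. We bound $\overline\Pi$ by \eqref{eq:causal2}. In both cases, \eqref{eq:upd} and \eqref{eq:CFL} yield
\[
J^0_\sigma(\overline\U^{\rm new};Z)\ge\Xi\,\overline J^0-\frac{\Delta t}{|K|}\sum_iA_i(\alpha_i+\widetilde\alpha_i+d_i)J^0_{i,-}\ge\Xi\Big(\overline J^0-\sum_i\varpi_iJ^0_{i,-}\Big).
\]
Condition \eqref{eq:CFL} forces $\Xi>0$. The last bracket equals $\sum_l\widetilde\varpi_lJ^0_\sigma(\widetilde\U_l;Z)\ge0$ by \eqref{eq:dec}.

For the density, repeat these estimates with the current $\rho u$ in place of $J_\sigma$ and with no source terms. The first bound on $R_i$ is now strict, because $|v_n|<\alpha_i$ for both traces. Hence $\overline D^{\rm new}>0$, and Theorem \ref{thm:gql} completes the proof.
\end{proof}

For RHD, case (a) of \eqref{eq:CFL} is exactly the high-order CFL condition of \cite{Wu}. In case (b) one may use \eqref{eq:astar}, so that both the dissipation and the time step are set by local speeds. Taking for $\sigma$ the smallest entropy among the nodal states gives a local minimum principle. For piecewise constant data, \eqref{eq:dec} holds with any positive weights $\varpi_i$ summing to one, and $\widetilde\alpha_i=\delta_K=0$.

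\subsection{Invariant-region-preserving limiter}

The scaling limiter of \cite{ZS10,ZS12} enforces the hypothesis of Theorem \ref{thm:high}. Let $\overline\U\in\Omega_\sigma$ and fix $0<D_{\min}\le\overline D$. By Theorem \ref{thm:gql}, the set $\Omega_\sigma\cap\{D\ge D_{\min}\}$ is closed and convex, and it contains $\overline\U$. So there is a largest $\phi\in[0,1]$ such that the polynomial $\overline\U+\phi(\U_h-\overline\U)$ takes values in this set at all nodes of $K$. Replacing $\U_h$ by this polynomial keeps the cell average, and keeps the local divergence-free property if $\U_h$ has it.

If the initial data lie in $\Omega_\sigma$, so do their cell averages, because the constraints in Theorem \ref{thm:gql} are affine. By induction, the limited scheme keeps all cell averages and nodal values in $\Omega_\sigma$. By convexity, the same holds for a strong-stability-preserving time discretization, provided each of its forward Euler steps satisfies \eqref{eq:CFL}.

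\section{Conclusions}\label{sec:con}

The minimum entropy principle holds for RMHD with every causal EOS satisfying \eqref{eq:H}, both for entropy solutions and for the schemes \eqref{eq:scheme} of any polynomial degree. Within that class of equations of state, causality is also necessary for the LF scheme with $\alpha=1$. The speed of light can be replaced by the explicit viscosity \eqref{eq:astar}. The spectral radius is the exact threshold for small jumps, and some correction for finite jumps is unavoidable.

We have not optimized the constants in that correction. We have also not decided whether the spectral radius alone suffices for the unmagnetized ideal gas with a smaller adiabatic index, such as $\Gamma\le5/3$. The paper contains no numerical experiments and does not analyze the effect of the limiter on accuracy.

\end{document}
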